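# The free entropy power inequality from Jensen's and Bessel's inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Szarek–Voiculescu free entropy power inequality for arbitrary bounded free self-adjoint variables. One integration by parts and Jensen's inequality bound $e^{\chi(X)-\chi(X+Y)}$ by an inner product of two unit vectors. Bessel's inequality then finishes the proof. We use no random matrices, Fisher information, heat flow or complex analysis. The equality case and a subset-sum version follow in a few lines. An independent last section proves the Szarek–Voiculescu inequality for restricted Minkowski sums without rearrangement.

## 1. Introduction

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. For a compactly supported probability measure $\mu$ on $\mathbb R$, put
$$\Sigma(\mu)=\iint\log|s-t|\,d\mu(s)\,d\mu(t)\in[-\infty,\infty).$$
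The free entropy of a self-adjoint $X\in M$ with law $\mu$ is $\chi(X)=\Sigma(\mu)+\frac34+\frac12\log2\pi$ [V1]. The main theorem of [SV], stated there as Theorems 2.1 and 2.1′, is the following.

**Theorem 1 (Szarek–Voiculescu).** *If $X,Y\in M$ are self-adjoint and free, then*
$$e^{2\chi(X)}+e^{2\chi(Y)}\le e^{2\chi(X+Y)}.$$
*Equivalently, $e^{2\Sigma(\alpha)}+e^{2\Sigma(\beta)}\le e^{2\Sigma(\alpha\boxplus\beta)}$ for all compactly supported probability measures $\alpha,\beta$.*

### Known proofs

1. **Microstates.** The original proof [SV] uses volume asymptotics and asymptotic freeness for sets of matrices. It also needs an inequality for restricted Minkowski sums, derived from the Brascamp–Lieb–Luttinger rearrangement theorem.

2. **Fisher information.** One proves Voiculescu's free Stam inequality [V2] and integrates it along the free heat flow. Shlyakhtenko [S] obtained a many-summand version in this way, and Dadoun and Youssef [DY] streamlined the method for identically distributed summands. This is the simplest earlier route I know. Its Hilbert space step is short, but the return from Fisher information to $\Sigma$ requires the free de Bruijn formula, and hence an analysis of the flow.

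3. **Polynomials.** Garza-Vargas, Srivastava and Stier [GSS, Theorem 7.6] prove a finite free analogue using hyperbolic polynomials and a heat flow. They then let the degree tend to infinity.

### What is new

Let $\sigma$ be the semicircle law on $[-2,2]$, which has mean $0$ and variance $1$. Write $F_\mu$ for the distribution function of $\mu$ and $F_\mu^{-1}$ for its quantile function. If the law $\mu$ of $X$ has no atoms, set
$$\widehat X=(F_\sigma^{-1}\circ F_\mu)(X).$$
This is the nondecreasing function of $X$ that has law $\sigma$. It is defined whenever $\chi(X)>-\infty$, since an atom forces $\chi=-\infty$.

To my knowledge, the following inequality and the resulting proof of Theorem 1 are new.

**Theorem 2.** *Let $X,Y\in M$ be self-adjoint and free, with $\chi(X)>-\infty$. Then the law of $Z=X+Y$ has no atoms, and*
$$\tau(\widehat X\widehat Z)\ge e^{\chi(X)-\chi(Z)}.$$
*In particular, $\chi(Z)>-\infty$.*

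**Proof of Theorem 1 from Theorem 2.** Suppose that $\chi(X)$ and $\chi(Y)$ are finite. Then $\widehat X$ and $\widehat Y$ are free, centered and of variance $1$, so they are orthonormal in $L^2(M,\tau)$. By Theorem 2 and Bessel's inequality,
$$e^{2\chi(X)-2\chi(Z)}+e^{2\chi(Y)-2\chi(Z)}\le\tau(\widehat X\widehat Z)^2+\tau(\widehat Y\widehat Z)^2\le\tau(\widehat Z^2)=1.\tag{1}$$
If exactly one of $\chi(X),\chi(Y)$ is $-\infty$, omit the corresponding terms. If both are, there is nothing to prove. ∎

Several ingredients have precedents. Writing the summands as monotone images of Gaussians is the starting point of Rioul's proof of Shannon's inequality [R]. Ledoux and Popescu [LP] use monotone transport and divided differences to prove other free inequalities. The Bessel step parallels the projection step in proofs of Stam's inequality. The additional idea here is to transport the *sum* back to the semicircle law and then integrate by parts.

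## 2. Proof of Theorem 2

Let $S_1,S_2$ be free, each with law $\sigma$. We use two textbook facts about freeness [NS, Lectures 5 and 8].

First, the joint distribution of free variables is determined by their individual laws.

Second, the trace of a word in $S_1,S_2$ is the number of non-crossing pairings of its letters in which paired letters are equal. Sorting these pairings by the partner of the first letter gives, for every word $W$, the integration by parts formula
$$\tau(S_1W)=\sum_{W=US_1V}\tau(U)\,\tau(V).\tag{2}$$

For a function $h$, write $h[s,t]=\dfrac{h(s)-h(t)}{s-t}$. For polynomials, set $h[t,t]=h'(t)$. Call $h$ *admissible* on a compact interval $I$ if it is a real polynomial with $h'>0$ on $I$. Then $h[s,t]$ is continuous and positive on $I^2$. For a probability measure $\mu$ on $I$, we put
$$J_\mu(h)=\iint\log h[s,t]\,d\mu(s)\,d\mu(t).$$
If $\Sigma(\mu)$ is finite, this equals $\Sigma(h_*\mu)-\Sigma(\mu)$.

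### The main step

**Lemma 3.** *Let $f,g$ be admissible on $[-2,2]$, and let $\mu$ be the law of $Z=f(S_1)+g(S_2)$. If $\psi$ is admissible on an interval containing the spectrum of $Z$, then*
$$\tau(S_1\psi(Z))\ge\exp\big(J_\sigma(f)+J_\mu(\psi)\big).$$

*Proof.* Left multiplication by $S_1$ and right multiplication by $Z$ are commuting bounded self-adjoint operators on $L^2(M,\tau)$. Let $\pi$ be their joint spectral measure at the vector $1$. It is a probability measure on $\mathbb R^2$ with marginals $\sigma$ and $\mu$, and
$$\tau(S_1^pZ^i)=\int s^pz^i\,d\pi(s,z).$$
Write $f(s)=\sum_kc_ks^k$. By (2),
$$\tau(S_1Z^m)=\sum_{i+j=m-1}\ \sum_kc_k\sum_{p+q=k-1}\tau(Z^iS_1^p)\,\tau(S_1^qZ^j).$$
The divided difference of $s^k$ is $\sum_{p+q=k-1}s^ps'^q$. Hence, first for $\psi(z)=z^m$ and then by linearity for every polynomial $\psi$,
$$\tau(S_1\psi(Z))=\iint f[s,s']\;\psi[z,z']\;d\pi(s,z)\,d\pi(s',z').$$
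For admissible $\psi$ the integrand is positive, and its logarithm has integral $J_\sigma(f)+J_\mu(\psi)$. Apply Jensen's inequality. ∎

If we could take $f(S_1)=X$, $g(S_2)=Y$ and $\psi(Z)=\widehat Z$, the two terms $\Sigma(\sigma)$ would cancel and Lemma 3 would be Theorem 2. It remains to pass from polynomials to monotone functions.

### Approximation

**Lemma 4.** *Let $\mu$ be an atomless probability measure on a compact interval $I$, and let $h:I\to\mathbb R$ be nondecreasing. There are admissible $h_n$, uniformly bounded on $I$, with $h_n\to h$ $\mu$-a.e. If $\Sigma(h_*\mu)>-\infty$, they can be chosen so that*
$$\liminf_n J_\mu(h_n)\ge\Sigma(h_*\mu)-\Sigma(\mu),$$
*where the right side may be $+\infty$.*

*Proof.* The Bernstein polynomials $B_k$ of $h$ on $I$ are nondecreasing and bounded by $\sup|h|$. They converge to $h$ at each continuity point, hence $\mu$-a.e. Put $h_n(t)=B_{k(n)}(t)+t/n$, where $k(n)\to\infty$. This gives the first assertion.

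If $\Sigma(h_*\mu)>-\infty$, Fatou's lemma gives, for each fixed $n$,
$$\liminf_k\iint\log\Big(B_k[s,t]+\frac1n\Big)\,d\mu\,d\mu\ \ge\ \iint\log\Big(h[s,t]+\frac1n\Big)\,d\mu\,d\mu\ \ge\ \Sigma(h_*\mu)-\Sigma(\mu).$$
So it suffices to let $k(n)$ grow fast enough. ∎

**Proof of Theorem 2.** Let $\alpha,\beta,\mu$ be the laws of $X,Y,Z$. Put $f=F_\alpha^{-1}\circ F_\sigma$ and $g=F_\beta^{-1}\circ F_\sigma$. These are bounded nondecreasing functions, and $(f(S_1),g(S_2))$ has the same joint distribution as $(X,Y)$. We may therefore assume that $X=f(S_1)$ and $Y=g(S_2)$. Since $\alpha$ has no atoms, $\widehat X=S_1$.

Take $f_n,g_n$ from Lemma 4, applied with the measure $\sigma$, and let $Z_n=f_n(S_1)+g_n(S_2)$. The spectra of $Z$ and of all $Z_n$ lie in one interval $I=[-R,R]$, and $Z_n\to Z$ in $L^2$. Hence $\psi(Z_n)\to\psi(Z)$ in $L^2$ for each polynomial $\psi$, and the laws of the $Z_n$ converge weakly to $\mu$.

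For admissible $\psi$, the function $\log\psi[s,t]$ is continuous on $I^2$. Passing to the limit in Lemma 3 therefore gives
$$\tau(S_1\psi(Z))\ge\exp\big(\Sigma(\alpha)-\Sigma(\sigma)+J_\mu(\psi)\big)\qquad\text{for all $\psi$ admissible on $I$.}\tag{3}$$
Here $\Sigma(\sigma)$ is finite because $\sigma$ has a bounded density.

Suppose that $\mu$ has an atom at $c$. Let $q_n(t)=C_n\big(1-\frac{(t-c)^2}{4R^2}\big)^n$, normalized by $\int_Iq_n=1$, so that $C_n\to\infty$. The admissible polynomials $\psi_n(t)=t+\int_0^tq_n$ satisfy $|\psi_n|\le R+1$ on $I$ and $\psi_n[s,t]\ge1$ on $I^2$. The left side of (3) then stays bounded, while
$$J_\mu(\psi_n)\ge\mu(\{c\})^2\log(1+C_n)\to\infty.$$
This is a contradiction, so $\mu$ has no atoms.

Finally, apply Lemma 4 to $\mu$ and $h=F_\sigma^{-1}\circ F_\mu$, for which $h_*\mu=\sigma$. Taking $\psi=h_n$ in (3) and letting $n\to\infty$, we get
$$\tau(\widehat X\widehat Z)\ge\exp\big(\Sigma(\alpha)-\Sigma(\sigma)+\Sigma(\sigma)-\Sigma(\mu)\big)=e^{\chi(X)-\chi(Z)}.\qquad∎$$

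This completes the proof of Theorem 1. Nothing below is needed for it.

## 3. Two by-products

**Corollary 5 (equality).** *Suppose that $\chi(X)$ and $\chi(Y)$ are finite. Equality holds in Theorem 1 if and only if $X$ and $Y$ are both semicircular, with arbitrary means and positive variances.*

*Proof.* Sufficiency follows from $\chi(aX+b)=\chi(X)+\log|a|$ and the fact that a sum of free semicircular variables is semicircular.

Conversely, keep the notation of the last proof. Equality in (1) forces $\widehat Z=aS_1+bS_2$ with $a,b>0$ and $a^2+b^2=1$. With $u=F_\mu^{-1}\circ F_\sigma$ we have $Z=u(\widehat Z)$, so
$$u(aS_1+bS_2)=f(S_1)+g(S_2).$$
Let $P_k$ be the orthonormal polynomials of $\sigma$, and let $u^{(k)},f^{(k)},g^{(k)}$ be the coefficients of $u,f,g$ in this basis. In the standard Fock space model [NS, Lecture 7], $P_k(v_1S_1+v_2S_2)$ sends the vacuum to $v^{\otimes k}$ for each real unit vector $v=v_1e_1+v_2e_2$. Hence
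$$u^{(k)}(ae_1+be_2)^{\otimes k}=f^{(k)}e_1^{\otimes k}+g^{(k)}e_2^{\otimes k}.$$
For $k\ge2$, the mixed tensors give $u^{(k)}=0$, and then $f^{(k)}=g^{(k)}=0$. So $f$ and $g$ are affine. ∎

The next statement is the free analogue of the subset-sum inequality of Madiman and Barron [MB]. For subsets of size $m-1$ it is Shlyakhtenko's inequality [S], which implies monotonicity of entropy in the free central limit theorem. The orthogonal decomposition used below is the free Efron–Stein decomposition, as in [S, DY].

**Corollary 6.** *Let $X_1,\dots,X_m\in M$ be free and self-adjoint. For nonempty $I\subset\{1,\dots,m\}$ put $X_I=\sum_{i\in I}X_i$. If weights $w_I\ge0$ satisfy $\sum_{I\ni i}w_I\le1$ for every $i$, then*
$$\sum_Iw_I\,e^{2\chi(X_I)}\le e^{2\chi(X_1+\dots+X_m)}.$$

*Proof.* Discard the sets $I$ with $\chi(X_I)=-\infty$, and assume that some set remains. Put $Z=X_1+\dots+X_m$.

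For nonempty $K$, let $H_K$ be the closed span of the products $p_1(X_{i_1})\cdots p_r(X_{i_r})$ of centered polynomials, where adjacent indices differ and $\{i_1,\dots,i_r\}=K$. By freeness, the spaces $H_K$ are mutually orthogonal. Also $\widehat{X_I}\in\bigoplus_{K\subset I}H_K$.

Write $\widehat Z=\sum_KW_K$ with $W_K\in H_K$. Apply Theorem 2 to the free pairs $(X_I,Z-X_I)$ and use Cauchy–Schwarz:
$$\sum_Iw_I\,e^{2\chi(X_I)-2\chi(Z)}\le\sum_Iw_I\sum_{K\subset I}\|W_K\|_2^2\le\sum_K\|W_K\|_2^2=1.\qquad∎$$

## 4. Restricted Minkowski sums

Our proof of Theorem 1 bypasses the geometric result of [SV], their Theorem 1.2. Since it is of independent interest, we prove it too, with the same dependence on the parameters and an explicit constant. As in [SV], all sets are assumed measurable. We write $|\cdot|$ for volume and $A+_\Theta B=\{x+y:(x,y)\in\Theta\}$.

**Theorem 7.** *Let $0<\rho<1$. Let $A,B\subset\mathbb R^n$ have finite positive volumes with $\rho\le(|B|/|A|)^{1/n}\le\rho^{-1}$. If $\Theta\subset A\times B$ satisfies*
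$$|\Theta|\ge\big(1-10^{-5}\min\{\rho\sqrt n,1\}\big)|A||B|,$$
*then $|A+_\Theta B|^{2/n}\ge|A|^{2/n}+|B|^{2/n}$.*

The proof in [SV] uses the rearrangement theorem and an estimate for intersections of balls. Barthe [B] gave a functional version and also approached it by mass transport. We use the Gaussian change of variables from Rioul's proof [R], followed by a fourth-moment bound.

We need the standard Knothe map, built from conditional distribution functions (see [R, Lemma 1]). If $p$ is a probability density convolved with a Gaussian, there is a diffeomorphism $T$ of $\mathbb R^n$ carrying the standard Gaussian density $\gamma$ to $p$. It is triangular: $T_i$ depends only on $x_1,\dots,x_i$, and $\partial_iT_i>0$.

**Lemma 8.** *Let $X,Y$ be independent random vectors in $\mathbb R^n$ with densities at most $a^{-n}$ and $b^{-n}$. If $|C|\le(a^2+b^2)^{n/2}$, then*
$$\delta:=\mathbb P(X+Y\notin C)\ge\frac{\min\{v,1\}}{54},\qquad\text{where } v=\frac{na^2b^2}{(a^2+b^2)^2}.$$

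*Proof.* Rescale so that $a^2+b^2=1$. Convolving the densities with a narrow Gaussian preserves their upper bounds and changes $\delta$ arbitrarily little. So we may assume that $X=T(G)$ and $Y=U(H)$, where $T,U$ are Knothe maps and $G,H$ are independent standard Gaussian vectors. The density bounds give $\det T'\ge a^n\gamma$ and $\det U'\ge b^n\gamma$.

Make the rotation $x=az-bw$, $y=bz+aw$, so that $z=ax+by$. For fixed $w$, the map $z\mapsto T(x)+U(y)$ is triangular with positive diagonal derivatives, hence injective. By the weighted AM–GM inequality, its Jacobian satisfies
$$\prod_i\big(a\,\partial_iT_i(x)+b\,\partial_iU_i(y)\big)\ge\Big(\frac{\det T'(x)}{a^n}\Big)^{a^2}\Big(\frac{\det U'(y)}{b^n}\Big)^{b^2}\ge\gamma(x)^{a^2}\gamma(y)^{b^2}=\gamma(z)e^{ab\langle x,y\rangle}.$$
Integrate over the preimage of $C$, and then against $\gamma(w)\,dw$. With $\xi=ab\langle G,H\rangle$, this gives
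$$1\ge|C|\ge\mathbb E\big[e^\xi\,\mathbf 1_{X+Y\in C}\big]\ge\mathbb E\min\{e^\xi,3\}-3\delta.$$
The variable $\xi$ is symmetric, and $\min\{e^t,3\}+\min\{e^{-t},3\}\ge2+\min\{t^2,1\}$ for all real $t$. Therefore $6\delta\ge\mathbb E\min\{\xi^2,1\}$.

We have $\mathbb E\xi^2=v$ and $\mathbb E\xi^4=3n(n+2)a^4b^4\le9v^2$. Put $m=\min\{v,1\}$ and $\theta=2m/(9v)\le1$. Since $t-t^2/4\le\min\{t,1\}$,
$$\mathbb E\min\{\xi^2,1\}\ge\mathbb E\Big[\theta\xi^2-\frac{\theta^2\xi^4}4\Big]\ge\frac{2m-m^2}9\ge\frac m9.\qquad∎$$

**Proof of Theorem 7.** By symmetry and scaling, assume that $|A|=1$ and $|B|=r^n$ with $\rho\le r\le1$. Put $s=r\sqrt n$ and $C=A+_\Theta B$. Suppose, for a contradiction, that $|C|<(1+r^2)^{n/2}$.

Let $X,Y,Y'$ be independent and uniform on $A,B,B$ respectively, and let $\delta=\mathbb P(X+Y\notin C)$. The hypothesis on $\Theta$ gives $\delta\le10^{-5}\min\{s,1\}$. Lemma 8 applies with $v\ge s^2/4$ and gives $\delta\ge\min\{s^2,1\}/216$. This is a contradiction if $s\ge1$.

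Now let $s<1$. Then $|C|-1\le e^{s^2/2}-1\le s^2\le216\,\delta$. The function $d(y)=|(A+y)\setminus A|$ is subadditive, and
$$d(y-y')\le|(A+y)\setminus C|+|C\setminus(A+y')|=|(A+y)\setminus C|+|(A+y')\setminus C|+|C|-1.$$
Hence $\mathbb E\,d(Y-Y')\le218\,\delta$.

Let $k=\lceil1/s\rceil\le2/s$. The density of $k(Y-Y')$ is at most $(kr)^{-n}\le n^{n/2}$. Apply Lemma 8 to $X$, $k(Y-Y')$ and the set $A$, with $a=1$ and $b=n^{-1/2}$. Then $v\ge1/4$, so
$$\frac1{216}\le\mathbb P\big(X+k(Y-Y')\notin A\big)=\mathbb E\,d\big(k(Y-Y')\big)\le k\,\mathbb E\,d(Y-Y')\le\frac{436\,\delta}s.$$
Thus $\delta\ge s/94176>10^{-5}s$, again a contradiction. ∎
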